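# A direct proof of the $H^\infty$-calculus for semigroups with a lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haak and Kunstmann proved that if one operator of a $C_0$-semigroup on a UMD space is bounded below, then the shifted negative generator has a bounded $H^\infty$-calculus on every sector of angle greater than $\pi/2$. We prove this by applying one convolution operator to one orbit. We bound the convolution operator directly from the defining inequalities of a UMD space, using a finite random walk and a geometric series. The proof needs no group extension, no previously established functional calculus, and no Mikhlin or Littlewood–Paley theorem. It gives an explicit constant.

## 1. Introduction

### Definitions and statement

Let $X$ be a complex Banach space and write $\hat u(\xi)=\int_{\mathbb R}e^{-it\xi}u(t)\,dt$. For $m\in L^\infty(\mathbb R)$, the Fourier multiplier $u\mapsto (m\hat u)^\vee$ acts on $L^2(\mathbb R)\otimes X$. We write $\|m\|_{\mathcal M}\in[0,\infty]$ for its operator norm with respect to the norm $\|\cdot\|_2$ of $L^2(\mathbb R;X)$.

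Give $\Omega_n=\{-1,1\}^n$ the uniform probability, and let $E_j$ be the conditional expectation given the coordinates $\varepsilon_1,\dots,\varepsilon_j$. Thus $E_0$ is the expectation. A UMD space has the following two properties.

**(M)** There is $\beta<\infty$ such that, for all $n$ and all complex $a_j$ with $|a_j|\le1$, the operator $\sum_{j=1}^na_j(E_j-E_{j-1})$ has norm at most $\beta$ on $L^2(\Omega_n;X)$.

**(H)** The Hilbert transform is bounded: $h:=\|\operatorname{sgn}\|_{\mathcal M}<\infty$.

These are the two standard definitions of UMD. They are equivalent by the theorems of Burkholder and Bourgain; see [HNVW, Chapters 4 and 5]. We use no other fact about UMD spaces.

Let $\Sigma_\sigma=\{z\ne0:|\arg z|<\sigma\}$. Let $H_0^\infty(\Sigma_\sigma)$ consist of the holomorphic functions on $\Sigma_\sigma$ with $|f(z)|\le C\min(|z|^\kappa,|z|^{-\kappa})$ for some $C,\kappa>0$. Suppose that $-B$ generates an exponentially stable $C_0$-semigroup. Then $B$ is invertible and sectorial of angle at most $\pi/2$. For $\pi/2<\eta<\sigma<\pi$ and $f\in H_0^\infty(\Sigma_\sigma)$ one sets
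$$
f(B)=\frac1{2\pi i}\int_{\partial\Sigma_\eta}f(\lambda)R(\lambda,B)\,d\lambda,
\qquad R(\lambda,B)=(\lambda-B)^{-1}.
$$
All boundaries are oriented with the region on the left. By definition, $B$ has a *bounded $H^\infty(\Sigma_\sigma)$-calculus* if $\|f(B)\|\le C\|f\|_\infty$ for all such $f$.

**Theorem 1.** *Let $X$ be a UMD space, and let $-A$ generate a $C_0$-semigroup $T$ on $X$ with $\|T(t)\|\le Me^{\omega t}$ for $t\ge0$. Suppose that, for some $t_0,c>0$,*
$$
\|T(t_0)x\|\ge c\|x\|\qquad(x\in X).
$$
*Then $A+\theta$ has a bounded $H^\infty(\Sigma_\sigma)$-calculus for every $\theta>\omega$ and every $\sigma\in(\pi/2,\pi)$. More precisely, for $f\in H_0^\infty(\Sigma_\sigma)$,*
$$
\|f(A+\theta)\|\le
\frac{M^2e^{\theta t_0}}{c\sqrt{2(\theta-\omega)t_0}}\cdot
\frac{\beta(1+h)}{\cos^2\sigma}\,\|f\|_\infty .
\tag{1}
$$

### Previous work

Apart from the explicit constant, this is the main theorem of Haak and Kunstmann [HK, Theorem 1.1]. They use a construction of Madani to extend $T$ to a group on a quotient of $\ell_p(X)$, which is again UMD. They apply Haase's functional calculus for groups [Ha], which rests on transference and the vector-valued Mikhlin theorem. They then return to $X$, pass from a strip to a half-plane and to a sector, and remove an extra shift by a perturbation theorem.

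A shorter route is implicit in earlier work. Haase and Rozendaal [HR, Section 3] bound $f(A)T(\tau)$, for $\tau>0$, by a Fourier multiplier norm of $f$. Their proof factors this operator through $L^p(\mathbb R;X)$, using two weights with a prescribed convolution, and then applies the convergence lemma for the half-plane calculus. Their estimate, Mikhlin's theorem and the lower bound together give the qualitative part of Theorem 1. This deduction is not mentioned in [HK], but we regard it as the simplest proof available from the literature.

On Hilbert spaces the theorem already follows from Zwart's result on exactly observable semigroups [Z, Section 3], with the identity as observation operator.

### What is new

The contribution is the proof, together with the bound (1). The proof has two parts.

Section 2 reduces the theorem to the lemma below, using Fubini's theorem and Cauchy's formula. The idea of applying a multiplier to an orbit is Zwart's, and is a form of transference. We work directly with the integral that defines the sectorial calculus. No second calculus, weights, approximation of $f$ or perturbation argument is needed.

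**Lemma 2.** *If $X$ is UMD, $\pi/2<\sigma<\pi$ and $f\in H^\infty(\Sigma_\sigma)$, then*
$$
\|f(-i\,\cdot)\|_{\mathcal M}\le L\|f\|_\infty,
\qquad L=\frac{\beta(1+h)}{\cos^2\sigma}.
$$

With an unspecified constant this lemma is well known. Cauchy's estimate gives $|\xi f'(-i\xi)|\le\|f\|_\infty/|\cos\sigma|$, and Mikhlin's theorem for UMD spaces states that
$$
\|m\|_{\mathcal M}\le C_X\bigl(\sup|m(\xi)|+\sup|\xi m'(\xi)|\bigr)
$$
for $m\in C^1(\mathbb R\setminus\{0\})$; see [Ha, Lemma 3.5]. So if one accepts Mikhlin's theorem, as both earlier routes do, **Section 2 is the entire proof**.

Section 3 removes that dependence too, by proving Lemma 2 directly from (M) and (H). Its first step is a finite form of the Rota–Stein martingale method [St]. Its second step recovers a special case of the multiplier theorem of Bañuelos and Bogdan [BB], which Yaroslavtsev [Y] extended to UMD spaces using Burkholder functions and stochastic calculus. Here a geometric series replaces those tools. We have not found this proof of Lemma 2 in the literature.

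## 2. Proof of Theorem 1

Put $B=A+\theta$, $S(t)=e^{-\theta t}T(t)$ and $\delta=\theta-\omega>0$. Then $\|S(t)\|\le Me^{-\delta t}$, and
$$
R(\lambda,B)x=-\int_0^\infty e^{\lambda s}S(s)x\,ds
\qquad(\operatorname{Re}\lambda<0).
$$
Fix $f\in H_0^\infty(\Sigma_\sigma)$, let $\Gamma=\partial\Sigma_\eta$ with $\pi/2<\eta<\sigma$, and define
$$
k(s)=-\frac1{2\pi i}\int_\Gamma f(\lambda)e^{\lambda s}\,d\lambda\qquad(s>0).
$$
Since $\operatorname{Re}\lambda=-|\lambda||\cos\eta|$ on $\Gamma$, we have
$$
\int_\Gamma\int_0^\infty|f(\lambda)e^{\lambda s}|\,ds\,|d\lambda|
=\int_\Gamma\frac{|f(\lambda)|}{|\operatorname{Re}\lambda|}\,|d\lambda|<\infty .
\tag{2}
$$
Hence $k\in L^1(0,\infty)$. For $x\in X$ and real $\xi\neq0$, Fubini's theorem and Cauchy's formula give
$$
\int_0^\infty k(s)S(s)x\,ds=f(B)x,
\qquad
\int_0^\infty k(s)e^{is\xi}\,ds
=\frac1{2\pi i}\int_\Gamma\frac{f(\lambda)}{\lambda+i\xi}\,d\lambda=f(-i\xi).
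\tag{3}
$$

Consider the bounded convolution operator
$$
Ku(t)=\int_0^\infty k(s)u(t+s)\,ds
$$
on $L^2(\mathbb R;X)$. By the second identity in (3), its symbol is $f(-i\xi)$. Lemma 2 and the density of $L^2(\mathbb R)\otimes X$ give $\|K\|\le L\|f\|_\infty$.

Apply $K$ to the orbit of $x$: let $u(t)=S(t)x$ for $t\ge0$ and $u(t)=0$ for $t<0$. Then $\|u\|_2\le M(2\delta)^{-1/2}\|x\|$. By the first identity in (3),
$$
Ku(t)=S(t)f(B)x\qquad(t\ge0).
$$
For $0\le t\le t_0$, the lower bound therefore gives
$$
ce^{-\theta t_0}\|f(B)x\|\le\|S(t_0)f(B)x\|=\|S(t_0-t)Ku(t)\|\le M\|Ku(t)\|.
$$
Taking the $L^2$-norm over $[0,t_0]$, we obtain
$$
ce^{-\theta t_0}\sqrt{t_0}\,\|f(B)x\|\le M\|Ku\|_2
\le\frac{M^2L}{\sqrt{2\delta}}\,\|f\|_\infty\|x\|.
$$
This is (1). ∎

## 3. Proof of Lemma 2

We first note an elementary fact.

> For uniformly bounded symbols, a bound $\|m\|_{\mathcal M}\le C$ is preserved by probability averages and by almost everywhere limits.

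Indeed, $L^2(\mathbb R)\otimes X^*$ is norming for $L^2(\mathbb R;X)$. By the scalar Plancherel theorem, the bound therefore means that
$$
\Bigl|\frac1{2\pi}\int_{\mathbb R}m(\xi)\langle\hat u(\xi),\hat v(-\xi)\rangle\,d\xi\Bigr|
\le C\|u\|_2\|v\|_2
$$
for all $u\in L^2(\mathbb R)\otimes X$ and $v\in L^2(\mathbb R)\otimes X^*$. The function $\langle\hat u(\xi),\hat v(-\xi)\rangle$ is integrable, so Fubini's theorem and dominated convergence apply.

### Step 1. A finite random walk

*For $r_1,\dots,r_n>0$ and $|a_1|,\dots,|a_n|\le1$, the symbol*
$$
m(\xi)=\sum_{j=1}^na_j\sin^2(r_j\xi)\prod_{l=j+1}^n\cos^2(r_l\xi)
\tag{4}
$$
*satisfies $|m|\le1$ and $\|m\|_{\mathcal M}\le\beta$.*

Put $W(\varepsilon)=\sum_{j=1}^n r_j\varepsilon_j$. On $L^2(\Omega_n\times\mathbb R;X)$ consider the operators
$$
Q=\sum_{j=1}^na_j(E_j-E_{j-1}),
\qquad
VF(\varepsilon,t)=F(\varepsilon,t+W(\varepsilon)).
$$
Integrating (M) in $t$ gives $\|Q\|\le\beta$, and $V$ is an invertible isometry. Regard $u\in L^2(\mathbb R)\otimes X$ as a function independent of $\varepsilon$. Then
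$$
\|E_0V^{-1}QVu\|_2\le\beta\|u\|_2 .
$$
The Fourier transform in $t$ turns $V$ into multiplication by $e^{i\xi W}$. So $u\mapsto E_0V^{-1}QVu$ is the multiplier with symbol $E_0[e^{-i\xi W}Q(e^{i\xi W})]$. By independence of the signs,
$$
E_j(e^{i\xi W})=\prod_{l\le j}e^{i\xi r_l\varepsilon_l}\prod_{l>j}\cos(r_l\xi),
\qquad
E_0\bigl[e^{-i\xi W}E_j(e^{i\xi W})\bigr]=\prod_{l>j}\cos^2(r_l\xi).
$$
Taking successive differences in $j$ shows that the symbol is (4). These differences are nonnegative and their sum is at most $1$, so $|m|\le1$.

### Step 2. Random step lengths

*For a bounded Borel function $\varphi$ on $(0,\infty)$, the even symbol*
$$
m_\varphi(\xi)=\frac2{\pi|\xi|}\int_0^\infty\varphi(r)\,\frac{\sin^2(r\xi)}{r^2}\,dr
$$
*satisfies $\|m_\varphi\|_{\mathcal M}\le\beta\sup|\varphi|$.*

We may assume $|\varphi|\le1$. Fix $\rho>0$. In (4), choose the $r_j$ independently with probability density $\rho r^{-2}$ on $(\rho,\infty)$, and take $a_j=\varphi(r_j)$. Set
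$$
p(\xi)=\rho\int_\rho^\infty\varphi(r)\frac{\sin^2(r\xi)}{r^2}\,dr,
\qquad
q(\xi)=\rho\int_\rho^\infty\frac{\sin^2(r\xi)}{r^2}\,dr .
$$
For $\xi\ne0$ we have $0<q(\xi)\le1$. By independence, the average of (4) is
$$
p(\xi)\sum_{j=1}^n(1-q(\xi))^{n-j},
$$
which tends to $p(\xi)/q(\xi)$ as $n\to\infty$. Since $\int_0^\infty r^{-2}\sin^2(r\xi)\,dr=\pi|\xi|/2$, this quotient tends to $m_\varphi(\xi)$ as $\rho\to0$. All these symbols have modulus at most $1$. Hence the bound $\beta$ from Step 1 passes to the average and to both limits.

### Step 3. Holomorphic symbols have this form

*If $0<\alpha<\pi/2$ and $g\in H^\infty(\Sigma_\alpha)$, then*
$$
\|g(|\cdot|)\|_{\mathcal M}\le\frac{\beta}{\sin^2\alpha}\|g\|_\infty .
\tag{5}
$$

Fix $0<\gamma<\alpha$ and $\xi>0$. The residue theorem gives
$$
\frac{\pi\xi}2\,g(\xi)=\frac1{2i}\int_{\partial\Sigma_\gamma}g(z)\,\frac{\xi^2}{z^2-\xi^2}\,dz,
\tag{6}
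$$
because the integrand is bounded near $0$, is $O(|z|^{-2})$ at infinity, and has residue $\xi g(\xi)/2$ at $z=\xi$.

Put $w=-iz$ on the upper ray of $\partial\Sigma_\gamma$ and $w=iz$ on the lower ray. Then $w^2=-z^2$ and $\operatorname{Re}w=|z|\sin\gamma>0$. The Laplace transform of $\sin^2$ gives
$$
\frac{\xi^2}{z^2-\xi^2}=-\frac{\xi^2}{w^2+\xi^2}
=-4w\int_0^\infty e^{-2rw}\sin^2(r\xi)\,dr .
$$
Insert this in (6) and interchange the integrals. We get $g(\xi)=m_\varphi(\xi)$, where
$$
\varphi(r)=2ir^2\int_{\partial\Sigma_\gamma}g(z)\,w\,e^{-2rw}\,dz
$$
does not depend on $\xi$. Taking absolute values inside the integral yields
$$
|\varphi(r)|\le4r^2\|g\|_\infty\int_0^\infty s\,e^{-2rs\sin\gamma}\,ds
=\frac{\|g\|_\infty}{\sin^2\gamma}.
$$
The same estimate justifies the interchange, since $r^{-2}\sin^2(r\xi)$ is integrable. As $m_\varphi$ is even, $g(|\cdot|)=m_\varphi$. Apply Step 2 and let $\gamma\uparrow\alpha$ to obtain (5).

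### Step 4. Even and odd parts

Let $\alpha=\sigma-\pi/2$ and $g_\pm(z)=\frac12\bigl(f(-iz)\pm f(iz)\bigr)$. These functions are holomorphic on $\Sigma_\alpha$ and bounded by $\|f\|_\infty$. Moreover,
$$
f(-i\xi)=g_+(|\xi|)+\operatorname{sgn}(\xi)\,g_-(|\xi|)\qquad(\xi\ne0).
$$
Since $\sin^2\alpha=\cos^2\sigma$, the lemma follows from (5) and (H). ∎

## 4. Unions of a sector and a half-plane

Theorem 1 is now proved. For completeness we also recover the refinement in [HK, Section 4], using the same resolvent comparison as there.

Let $a\in\mathbb R$, $\theta>\omega$ and $\pi/2<\sigma<\pi$, and put
$$
D=(a+\Sigma_\sigma)\cup\{\operatorname{Re}z>-\theta\}.
$$
Define $D'$ in the same way with $\sigma'\in(\pi/2,\sigma)$ and $\theta'\in(\omega,\theta)$. For $f\in H^\infty(D)$ with $f(z)=O(|z|^{-\kappa})$ at infinity for some $\kappa>0$, set
$$
f(A)=\frac1{2\pi i}\int_{\partial D'}f(\lambda)R(\lambda,A)\,d\lambda .
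$$

**Corollary 3.** *Under the hypotheses of Theorem 1, $\|f(A)\|\le C\|f\|_{H^\infty(D)}$ for all such $f$, with $C$ independent of $f$.*

*Proof.* On $\partial D'$ we have $-\operatorname{Re}\lambda-\omega\ge b(1+|\lambda|)$ for some $b>0$. Choose $\tau>\max(a,-\omega)$ and put $d=\tau+\theta>0$.

The function $f(\cdot+\tau)$ is holomorphic on $\Sigma_\sigma$ and bounded there by $\|f\|_{H^\infty(D)}$, so Lemma 2 applies to it. The contour $\Gamma=\partial D'-\tau$ lies in the open left half-plane, and $D'-\tau$ contains the imaginary axis. For this function and this contour, the integral in (2) is finite and the identities (3) hold, with the contour integral in place of $f(B)$. The argument of Section 2 thus gives
$$
\Bigl\|\frac1{2\pi i}\int_{\partial D'}f(\lambda)R(\lambda,A+d)\,d\lambda\Bigr\|
\le C_1\|f\|_{H^\infty(D)},
$$
where $C_1$ is the constant in (1). Finally, the resolvent identity gives
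$$
\|R(\lambda,A)-R(\lambda,A+d)\|
=d\,\|R(\lambda,A)R(\lambda,A+d)\|
\le\frac{dM^2}{b^2(1+|\lambda|)^2}
$$
on $\partial D'$. The right-hand side is integrable over $\partial D'$, which proves the claim. ∎
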